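\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\ir}{\int_{\R^N}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title{Normalized solutions to mass supercritical Schr\"odinger equations via an unconstrained mountain pass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Molle, Riey and Verzini on nonnegative solutions with prescribed $L^2$-norm of
\[
-\Delta u+\la u-V(x)u=|u|^{p-2}u\quad\text{in }\R^N,\qquad V\ge0,\quad 2+\tfrac4N<p<2^*.
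\]
The frequency $\la$ is encoded in the amplitude of a rescaled unknown. This gives a free functional on $H^1(\R^N)$ to which the classical theorem of Ambrosetti and Rabinowitz applies. No minimax principle on manifolds, no analysis of Lagrange multipliers and no splitting lemma are needed. The solution lies at the usual mountain pass level of the constrained energy, and all the constants are explicit.
\end{abstract}

\section{Introduction}

Given $\rho>0$, this paper deals with the problem
\[
-\Delta u-V(x)u+\la u=u^{p-1},\qquad \la\in\R,\quad u\in S_\rho,\quad u\ge0,
\tag{$P_\rho$}
\]
where $S_\rho=\{u\in H^1(\R^N):\|u\|_2=\rho\}$. Our standing assumptions are
\begin{equation}\label{base}
2+\frac4N<p<2^*,\qquad V\ge0,\quad V\not\equiv0,
\end{equation}
with $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ for $N=1,2$. Solutions describe standing waves of given mass for the nonlinear Schr\"odinger equation. They are critical points on $S_\rho$ of the energy
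\[
F(u)=\frac12\ir(|\n u|^2-Vu^2)\,dx-\frac1p\ir|u|^p\,dx .
\]

For $p<2+4/N$ one can minimize $F$ on $S_\rho$, following Lions \cite{Li}. In the range \eqref{base} the infimum is $-\infty$. For $V=0$, Jeanjean \cite{Je} found a mountain pass solution by treating the dilation parameter as an additional variable. Repulsive potentials were studied in \cite{BMRV}, and attractive ones without any regularity by Molle, Riey and Verzini \cite{MRV}. Later contributions concern smooth potentials and general nonlinearities \cite{DZ}, the Sobolev critical exponent \cite{VY}, and radial or periodic potentials at small mass \cite{CJ,HIJ}. The last two papers rely on the monotonicity trick and on Morse index estimates.

Our purpose is to prove the two main theorems of \cite{MRV} in a simpler way. To state them, put
\[
W(x)=|x|V(x),\qquad \ka=\frac{p}{p-2},\qquad \theta=\ka-\frac N2 .
\]
The condition on $p$ in \eqref{base} says precisely that $0<\theta<1$. Let $U$ be the positive ground state of $-\Delta U+U=U^{p-1}$ and let $Z_h(x)=\rho\|U\|_2^{-1}h^{N/2}U(hx)\in S_\rho$. As in \cite{MRV}, a \emph{mountain pass solution} is a solution $u$ of $(P_\rho)$ such that, for $h_0$ small and $h_1$ large,
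\begin{equation}\label{mp}
F(u)=m_{V,\rho}:=\inf_{\xi\in\Gamma}\max_{t\in[0,1]}F(\xi(t))>\max\{F(Z_{h_0}),F(Z_{h_1})\},
\end{equation}
where $\Gamma$ is the set of continuous paths in $S_\rho$ from $Z_{h_0}$ to $Z_{h_1}$.

\begin{teo}\label{T1}
Assume $N\ge3$ and \eqref{base}. Let $S$ be the Sobolev constant, and suppose that
\[
\max\{\|V\|_{N/2},\|W\|_N\}<L:=\frac{\theta(1-\theta)}{4\ka(N+4)}\min\{S,\sqrt S\}.
\]
Then, for every $\rho>0$, problem $(P_\rho)$ has a mountain pass solution, and all its solutions have positive energy.
\end{teo}

\begin{teo}\label{T2}
Assume $N\ge1$ and \eqref{base}. Let $\max(1,N/2)<r\le\infty$, $\max(2,N)<s\le\infty$, and
\[
\sigma=\frac{2-N/r}{1-\theta},\qquad \bar\sigma=\frac{1-N/s}{1-\theta}.
\]
There are explicit constants $K(N,p,r)>0$ and $\tilde L(N,p,r,s)>0$ with the following properties.
\begin{enumerate}
\item Suppose that $\|V\|_r\,\rho^\sigma<K$, that $V$ vanishes at infinity if $r=\infty$, and that $\ir(|\n\varphi|^2-V\varphi^2)\,dx\le0$ for some $\varphi\in S_\rho$. Then $(P_\rho)$ has a solution of negative energy which is a local minimizer of $F$ on $S_\rho$.
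\item If $\max\{\|V\|_r\,\rho^\sigma,\|W\|_s\,\rho^{\bar\sigma}\}<\tilde L$, then $(P_\rho)$ has a mountain pass solution of positive energy.
\end{enumerate}
\end{teo}

\begin{rem}
In \cite{MRV} the second part of Theorem \ref{T2} requires smallness conditions for two pairs of exponents $(\sigma_i,\bar\sigma_i)$. Here the scale invariant pair is enough.
\end{rem}

\begin{rem}[The method]
The proof in \cite{MRV} has three main ingredients. Jeanjean's additional variable and Ghoussoub's minimax principle on manifolds give a Palais--Smale sequence which almost satisfies the Pohozaev identity. Two-sided bounds on the level show that the multipliers have a positive limit. The Benci--Cerami splitting lemma then decomposes the sequence into solitons.

We replace all three by a change of unknown. If $\|w\|_p=1$, the maximum of the Lagrangian $F(u)+\frac\la2(\|u\|_2^2-\rho^2)$ on the ray $u=\tau w$ is
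\[
\frac1{2\ka}\Big(\ir(|\n w|^2+\la w^2-Vw^2)\,dx\Big)^\ka-\frac{\rho^2}2\la ,
\]
provided the integral is positive. We store the pair $(\la,w)$ in one function $v$, by writing $w(x)=\la^{(N-2)/4}v(\sqrt\la\,x)$. Then $\la=\|v\|_p^{2\ka/\theta}$, and for $V=0$ the expression above becomes
\[
\frac1{2\ka}\|v\|_{H^1}^{2\ka}-\frac{\rho^2}2\|v\|_p^{2\ka/\theta}.
\]
Since $\theta<1$, this functional is of Ambrosetti--Rabinowitz type, and a small potential does not change that. The frequency is positive by construction, Palais--Smale sequences are bounded by the usual test with $v$, and the mass is recovered at the end from the Pohozaev identity.
\end{rem}

\begin{rem}[Related ideas]
The Lagrangian formulation is due to Hirata and Tanaka \cite{HT}, and its maximum on rays underlies the duality between action and energy in \cite{DST}. The closest approach is that of Cingolani, Gallo and Tanaka \cite{CGT}. They treat radial autonomous supercritical problems by a linking in the variables $(\la,u)$, with a deformation lemma adapted to the Pohozaev identity. We have not found the reduction to a single free functional in the literature. The comparison with the autonomous level is taken from \cite{MRV}. The use of the Brezis--Lieb lemma below a threshold goes back to \cite{BL,BN}, and the weak continuity of the potential terms is also used in \cite{VY}.
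\end{rem}

Section \ref{S2} collects some standard facts. Section \ref{S3} contains the argument just described and proves Theorem \ref{T1}. Theorem \ref{T2} is proved in Section \ref{S4}.

\section{Notation and preliminary results}\label{S2}

We write $H=H^1(\R^N)$, $[u]_\la^2=\|\n u\|_2^2+\la\|u\|_2^2$ and $\|u\|=[u]_1$. Note that
\[
\frac12-\frac1p=\frac1{2\ka},\qquad p(\ka-1)=2\ka .
\]
For $\la>0$ let $T_\la v(x)=\la^{(N-2)/4}v(\sqrt\la\,x)$. These operators depend strongly continuously on $\la$, and
\begin{equation}\label{scal}
[T_\la v]_\la=\|v\|,\qquad \|T_\la v\|_p^{2\ka}=\la^{-\theta}\|v\|_p^{2\ka}.
\end{equation}
It is classical that $\Sigma:=\inf_{v\ne0}(\|v\|/\|v\|_p)^{2\ka}$ is attained at the positive function $U$, see \cite[Section 8.1]{Ca}. By \eqref{scal},
\begin{equation}\label{sob}
[u]_\la^{2\ka}\ge\Sigma\la^\theta\|u\|_p^{2\ka}\qquad(u\in H,\ \la>0).
\end{equation}
We shall use the Brezis--Lieb lemma \cite{BL}: if $f_n$ is bounded in $L^p$ and $f_n\to f$ a.e., then $\|f_n\|_p^p=\|f\|_p^p+\|f_n-f\|_p^p+o(1)$.

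Call $\alpha$ \emph{admissible} if $\max(2,N)<\alpha\le\infty$ or $\alpha=N\ge3$, and let $C_\alpha$ be the norm of the embedding $H\subset L^{2\alpha/(\alpha-2)}$. H\"older's inequality and scaling give
\begin{equation}\label{mult}
\|fu\|_2\le C_\alpha\|f\|_\alpha\,\la^{(N/\alpha-1)/2}[u]_\la .
\end{equation}
If $\alpha<\infty$, or if $f$ vanishes at infinity, then $f$ is a limit in $L^\alpha$ of bounded functions with compact support. In that case $u\mapsto fu$ is compact from $H$ to $L^2$, by Rellich's theorem.

In the rest of this section and in Section \ref{S3}, each of $\sqrt V$ and $W$ lies in a Lebesgue space with admissible exponent. The quadratic forms
\[
q(u)=\ir Vu^2\,dx,\qquad d(u)=\ir Vu\Big(\frac{N-2}2u+x\cdot\n u\Big)dx
\]
are then continuous on $H$. If multiplication by $\sqrt V$ is compact, $q$ is weakly (sequentially) continuous. If multiplication by $W$ is compact too, so is $d$.

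\begin{lemma}\label{C1}
The map $(\la,v)\mapsto q(T_\la v)$ is $C^1$ on $(0,\infty)\times H$, and $\la\partial_\la q(T_\la v)=d(T_\la v)$.
\end{lemma}

\begin{proof}
For $v\in C_c^\infty$, differentiation under the integral gives
\[
q(T_bv)-q(T_av)=\int_a^b d(T_\la v)\,\frac{d\la}\la .
\]
By density this holds for all $v\in H$. It yields the formula for $\partial_\la$, which is jointly continuous. It also shows that the form $q\circ T_\la$ is norm continuous in $\la$, so the derivative in $v$ is jointly continuous.
\end{proof}

Next we recall the Pohozaev identity, with a proof since $V$ is not smooth.

\begin{lemma}\label{poho}
If $\la\in\R$ and $0\le u\in H$ solves $-\Delta u+\la u-Vu=u^{p-1}$, then
\begin{gather}
[u]_\la^2-q(u)=\|u\|_p^p,\qquad 2\ka F(u)=\|u\|_p^p-\ka\la\|u\|_2^2,\label{neh}\\
\ka\la\|u\|_2^2=\theta\|u\|_p^p-\ka d(u),\qquad 2\ka F(u)=(1-\theta)\|u\|_p^p+\ka d(u).\label{poh}
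\end{gather}
\end{lemma}

\begin{proof}
Testing with $u$ gives \eqref{neh}. We have $u\in L^t_\loc$ for all $t<\infty$. For $N\le2$ this is Sobolev's embedding. For $N\ge3$ it is the Brezis--Kato theorem \cite{BK}, which gives this conclusion whenever $\Delta u=a(x)u$ with $a\in L^{N/2}_\loc$. Since $Wu\in L^2$, it follows that $u\in H^2_\loc(\R^N\setminus\{0\})$.

Take $\zeta\in C_c^\infty(\R)$ with $\zeta(0)=1$ and let $Y_k(x)=\zeta(k^{-1}\log|x|)\,x$. Multiplying the equation by $Y_k\cdot\n u$ and integrating by parts, we get
\[
\ir\Big[\n u\cdot DY_k\n u-\Big(\frac{|\n u|^2+\la u^2}2-\frac{u^p}p\Big)\operatorname{div}Y_k\Big]dx=\ir Vu\,Y_k\cdot\n u\,dx .
\]
The matrices $DY_k$ are uniformly bounded and tend to the identity a.e., and $|Y_k|\le C|x|$. By dominated convergence,
\[
\frac{2-N}2\|\n u\|_2^2-\frac N2\la\|u\|_2^2+\frac Np\|u\|_p^p=\ir Vu\,x\cdot\n u\,dx .
\]
Together with \eqref{neh}, this gives \eqref{poh}.
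\end{proof}

The threshold for compactness will be
\[
m_\rho:=\max_{t\ge0}g(t),\qquad g(t):=\frac{\Sigma}{2\ka}t^\theta-\frac{\rho^2}2t .
\]

\begin{lemma}\label{num}
If $\la>0$, $X\ge\Sigma\la^\theta$, $\ka\rho^2\la\ge\theta X$ and $2\ka c\ge(1-\theta)X$, then $c\ge m_\rho$.
\end{lemma}

\begin{proof}
For every $t\ge0$ we have $\Sigma t^\theta\le X(t/\la)^\theta\le(1-\theta)X+\theta Xt/\la\le2\ka c+\ka\rho^2t$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

Define
\[
\eps=\frac{\theta(1-\theta)}{4\ka(N+4)},\qquad \Lambda=\Big(\frac{\theta\Sigma}{2\ka\rho^2}\Big)^{\frac1{1-\theta}},\qquad c_0=\frac{\Sigma\Lambda^\theta}{32\ka},
\]
and for $\omega\ge0$ consider the condition
\[
q(u)\le\eps[u]_\omega^2\quad\text{and}\quad\ir W|u||\n u|\,dx\le\eps[u]_\omega^2\qquad\text{for all }u\in H.
\tag{$H_\omega$}
\]
It implies
\begin{equation}\label{small}
\ka\big(q(u)+|d(u)|\big)\le\tfrac18\theta(1-\theta)[u]_\la^2\qquad\text{for }\la\ge\omega .
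\end{equation}
Note also that $(1-\eps)^\ka\ge1-\ka\eps\ge\frac34$. The following statement, valid for all $N\ge1$, serves for both theorems.

\begin{prop}\label{main}
Assume \eqref{base} and $(H_{\Lambda/3})$, and let $q$ and $d$ be weakly continuous. Then $(P_\rho)$ has a mountain pass solution with $\la>\Lambda$ and $c_0\le m_{V,\rho}<m_\rho$.
\end{prop}

\begin{proof}
\emph{Step 1. The free functional.}
It is convenient to switch off the potential at low frequencies. As $\log3>1$, there is $\chi\in C^1([0,\infty))$ with $\chi=0$ on $[0,\Lambda/3]$, $\chi=1$ on $[\Lambda,\infty)$ and $0\le\la\chi'(\la)\le1$. For $\la\ge0$ consider the quadratic forms
\[
Q_\la(v)=\|v\|^2-\chi(\la)q(T_\la v),\qquad A_\la=\theta Q_\la+\ka\la\partial_\la Q_\la,\qquad B_\la=Q_\la-A_\la .
\]
We have $Q_\la(v)\ge(1-\eps)\|v\|^2$ by \eqref{scal} and $(H_{\Lambda/3})$. Lemma \ref{C1} and \eqref{small} then give $\ka|\la\partial_\la Q_\la|\le\frac14\theta(1-\theta)Q_\la$. Hence
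\begin{equation}\label{pos}
Q_\la(v)^\ka\ge\tfrac34\|v\|^{2\ka},\qquad A_\la\ge\tfrac34\theta Q_\la,\qquad B_\la\ge\tfrac34(1-\theta)Q_\la .
\end{equation}
Now set
\[
\la_v=\|v^+\|_p^{2\ka/\theta},\qquad \Phi(v)=\frac1{2\ka}Q_{\la_v}(v)^\ka-\frac{\rho^2}2\la_v ,
\]
and abbreviate $Q_{\la_v}(v)$, $A_{\la_v}(v)$, $B_{\la_v}(v)$ to $Q(v)$, $A(v)$, $B(v)$. If $v^+\ne0$, then by \eqref{scal} $\la_v$ is the only $\la>0$ with $\|T_\la v^+\|_p=1$.

By Lemma \ref{C1}, $\Phi\in C^1(H)$. For $v^+\neq0$ its derivative has the form
\begin{equation}\label{der}
\Phi'(v)\phi=Q(v)^{\ka-1}\Big(Q_{\la_v}(v,\phi)-\mu_v\ir(v^+)^{p-1}\phi\,dx\Big)
\end{equation}
for some $\mu_v\in\R$, where $Q_\la(\cdot,\cdot)$ is the bilinear form of $Q_\la$. Since $\la_v$ is positively homogeneous of degree $2\ka/\theta$, for all $v$ we have
\begin{align}
\theta\,\Phi'(v)v&=Q(v)^{\ka-1}A(v)-\ka\rho^2\la_v,\label{idA}\\
2\ka\Phi(v)-\theta\,\Phi'(v)v&=Q(v)^{\ka-1}B(v).\label{idB}
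\end{align}

\medskip
\emph{Step 2. Mountain pass geometry.}
If $\la_v\le\Lambda$, then $\ka\rho^2\la_v\le\frac\theta2\Sigma\la_v^\theta\le\frac\theta2\|v\|^{2\ka}$. So \eqref{idA} and \eqref{pos} give
\begin{equation}\label{low}
\Phi'(v)v\ge\tfrac1{16}\|v\|^{2\ka}\qquad\text{whenever }\la_v\le\Lambda .
\end{equation}
This applies on the ball $\|v\|^{2\ka}\le\Sigma\Lambda^\theta$. Integrating along rays, we find that $\Phi\ge0$ on this ball and $\Phi\ge c_0$ on its boundary.

Let $U_h$ be the positive multiple of $U$ with $\la_{U_h}=h^2$. Then $\Phi(U_h)\le g(h^2)$. The inequality is strict for $h^2\ge\Lambda$, because $U>0$ and $0\le V\not\equiv0$. Fix any $h_0<h_1$ such that
\begin{equation}\label{ends}
g<c_0\ \text{ on }[0,h_0^2],\qquad -F'(Z_{h_0})Z_{h_0}<\Lambda\rho^2,\qquad g(h_1^2)<-\tfrac12\Lambda\rho^2 .
\end{equation}
All small $h_0$ and large $h_1$ will do: as $h\to0$ we have $\|\n Z_h\|_2+\|Z_h\|_p\to0$, hence $Z_h\wto0$ and $q(Z_h)\to0$.

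Put $e=U_{h_1}$, so that $\Phi(e)<0$. Let $c$ be the infimum of $\max\Phi\circ\eta$ over the continuous paths $\eta$ in $H$ from $0$ to $e$. Then
\[
c_0\le c<m_\rho .
\]
Indeed, by \eqref{low} the maximum of $\Phi$ on the segment $[0,e]$ is attained at some $U_h$ with $h^2>\Lambda$, and there $\Phi(U_h)<g(h^2)\le m_\rho$.

\medskip
\emph{Step 3. The Palais--Smale condition.}
Let $\Phi(v_n)\to c$ and $\Phi'(v_n)\to0$. By \eqref{idB} and \eqref{pos}, $v_n$ is bounded. By \eqref{low} and $c>0$, we have $\la_{v_n}>\Lambda$ for large $n$. Along a subsequence,
\[
v_n\wto v\ \text{ in $H$ and a.e.},\qquad \la_{v_n}\to\la\ge\Lambda,\qquad \|v_n-v\|^2\to\ell .
\]
Then $T_{\la_{v_n}}v_n\wto T_\la v$, and the weak continuity of $q$ and $d$ yields
\[
Q(v_n)\to\bar Q:=Q_\la(v)+\ell,\qquad A(v_n)\to A_\la(v)+\theta\ell,\qquad B(v_n)\to B_\la(v)+(1-\theta)\ell .
\]
Here $\bar Q>0$, since $c>0$. Put $X=\bar Q^{\ka-1}\ell$. We pass to the limit in \eqref{idA} and \eqref{idB} and use $A_\la,B_\la\ge0$ to obtain
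\begin{equation}\label{two}
\ka\rho^2\la\ge\theta X,\qquad 2\ka c\ge(1-\theta)X .
\end{equation}

Testing \eqref{der} at $v_n$ with $\phi=v_n$ gives $\mu_{v_n}\|v_n^+\|_p^p\to\bar Q$. Thus $\mu_{v_n}\to\mu>0$ with $\mu^{\ka-1}=\bar Q^{\ka-1}\la^{-\theta}$. Testing with $\phi=v$ gives $\mu\|v^+\|_p^p=Q_\la(v)$. We subtract, and use the Brezis--Lieb lemma and \eqref{sob}:
\[
\ell^{\ka-1}=\mu^{\ka-1}\lim_n\|v_n^+-v^+\|_p^{2\ka}\le\mu^{\ka-1}\frac{\ell^\ka}\Sigma=\frac{X}{\Sigma\la^\theta}\,\ell^{\ka-1}.
\]
If $\ell>0$, then $X\ge\Sigma\la^\theta$, and \eqref{two} and Lemma \ref{num} contradict $c<m_\rho$. So $v_n\to v$ in $H$.

\medskip
\emph{Step 4. The solution.}
The mountain pass theorem (\cite{AR}, \cite[Theorem 2.10]{Wi}) states that, for a $C^1$ functional with the geometry of Step 2 and the Palais--Smale condition at the level $c$, the number $c$ is a critical value. So there is $v$ with $\Phi(v)=c$ and $\Phi'(v)=0$. By \eqref{low}, $\la:=\la_v>\Lambda$. Testing \eqref{der} with $v^-$ shows that $v\ge0$.

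The function $w=T_\la v$ has $\|w\|_p=1$, and $-\Delta w+\la w-Vw$ is a multiple of $w^{p-1}$. Testing with $w$ shows that the factor is $Q(v)$. Therefore $u=Q(v)^{(\ka-1)/2}w$ solves $-\Delta u+\la u-Vu=u^{p-1}$, and
\[
\|u\|_p^p=Q(v)^\ka,\qquad d(u)=-Q(v)^{\ka-1}\la\partial_\la Q_\la(v).
\]
Comparing \eqref{poh} with \eqref{idA} and \eqref{idB}, we get
\[
\ka\la\|u\|_2^2=Q(v)^{\ka-1}A(v)=\ka\la\rho^2,\qquad 2\ka F(u)=Q(v)^{\ka-1}B(v)=2\ka c .
\]
Hence $u$ solves $(P_\rho)$ and $F(u)=c$.

\medskip
\emph{Step 5. The level $c$ equals $m_{V,\rho}$.}
For $0\le v\ne0$ let $\pi(v)=\tau\,T_{\la_v}v$, with $\tau>0$ chosen so that $\pi(v)\in S_\rho$. The map $\pi$ is continuous and $\pi(U_h)=Z_h$. Since $\chi\le1$ and $q\ge0$,
\begin{equation}\label{young}
F(\pi(v))\le\frac{\tau^2}2Q(v)-\frac{\tau^p}p-\frac{\rho^2}2\la_v\le\Phi(v).
\end{equation}
Both inequalities are equalities if $\la_v\ge\Lambda$ and $F'(\pi(v))\pi(v)=-\la_v\rho^2$, for then $\chi(\la_v)=1$ and $\tau^{p-2}=Q(v)$. Moreover \eqref{young} and \eqref{ends} give $F(Z_{h_i})\le g(h_i^2)<c_0$ for $i=0,1$.

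Let $\eta$ be a path from $0$ to $e$. As $\Phi(v^+)\le\Phi(v)$, we may assume $\eta\ge0$. For small $\delta>0$ the path $\eta(t)+\delta(1-t)U$ avoids $0$, and the maximum of $\Phi$ on it is arbitrarily close to that on $\eta$. Precede it by the segment from $U_{h_0}$ to $\delta U$, on which $\Phi<c_0$, and apply $\pi$. The result belongs to $\Gamma$, so $m_{V,\rho}\le c$ by \eqref{young}.

Conversely, let $\xi\in\Gamma$. Replacing $\xi$ by $|\xi|$, we may assume $\xi\ge0$. Put
\[
\nu(t)=-\rho^{-2}F'(\xi(t))\xi(t)\ \ge\ -2\rho^{-2}F(\xi(t)).
\]
By \eqref{ends}, $\nu(0)<\Lambda<\nu(1)$. Let $t_0$ be the last time at which $\nu=\Lambda$, and for $t\ge t_0$ set $\eta(t)=T_{\nu(t)}^{-1}\xi(t)/\|\xi(t)\|_p$. Then $\la_{\eta(t)}=\nu(t)$ and $\pi(\eta(t))=\xi(t)$. Equality holds in \eqref{young}, that is, $\Phi(\eta(t))=F(\xi(t))$.

We join $0$ to $\eta(t_0)$ by a segment, on which $\Phi$ increases by \eqref{low}. We join $\eta(1)$ to $e$ inside $\{\Phi<0\}$, as follows. By \eqref{idB}, $\theta\Phi'(v)v\le2\ka\Phi(v)$, so $\Phi$ is negative at $\tau\eta(1)$ and $\tau e$ for all $\tau\ge1$. For large $\tau$ it is negative on the segment between these two nonnegative functions, because $2\ka/\theta>2\ka$. The resulting path shows that $c\le\max F\circ\xi$. Thus $c=m_{V,\rho}$, and \eqref{mp} holds.
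\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
By the inequalities of H\"older and Sobolev,
\[
q(u)\le S^{-1}\|V\|_{N/2}\|\n u\|_2^2,\qquad \ir W|u||\n u|\,dx\le S^{-1/2}\|W\|_N\|\n u\|_2^2 .
\]
So $(H_0)$ holds, and $q,d$ are weakly continuous by Section \ref{S2}. Proposition \ref{main} therefore applies for every $\rho>0$.

Now let $(u,\la)$ be any solution of $(P_\rho)$. If $\la\le0$, then $F(u)>0$ by \eqref{neh}. If $\la>0$, then $\|u\|_p^p\ge(1-\eps)[u]_\la^2$ by \eqref{neh}, and \eqref{poh} and \eqref{small} give
\begin{equation}\label{apr}
\ka\rho^2\la\ge\tfrac34\theta\|u\|_p^p,\qquad 2\ka F(u)\ge\tfrac34(1-\theta)\|u\|_p^p>0 .
\end{equation}
This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

\subsection{Existence of a local minimizer}

We minimize over an $L^2$-ball rather than a sphere, as in \cite{BM}. The step $u\mapsto tu$ below comes from \cite{MRV}; see also \cite{JJLV} for a related direct argument.

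Let $\gamma=N(p-2)/2>2$, and let $G$ be a constant for which the Gagliardo--Nirenberg inequality $\|u\|_p^p\le G^p\|u\|_2^{p-\gamma}\|\n u\|_2^\gamma$ holds. Define $R$ by $G^p\rho^{p-\gamma}R^{\gamma-2}=p/4$. On the set
\[
\mathcal C=\{u\in H:\|u\|_2\le\rho,\ \|\n u\|_2\le R\}
\]
we then have $\frac1p\|u\|_p^p\le\frac14\|\n u\|_2^2$. Moreover $R^2/\rho^2=a_1\rho^{-2/(1-\theta)}$, where $a_1=(p/(4G^p))^{2/(\gamma-2)}$. Choose
\[
K=\tfrac14C_{2r}^{-2}\,a_1^{1-N/(2r)}.
\]
By \eqref{mult} with $f=\sqrt V$, we get $q(u)\le\frac14[u]_{R^2/\rho^2}^2$. Consequently $F(u)\ge0$ if $u\in\mathcal C$ and $\|\n u\|_2=R$. On the other hand, $t\varphi\in\mathcal C$ and $F(t\varphi)<0$ for small $t>0$. Thus $-\infty<\inf_{\mathcal C}F<0$.

Take a minimizing sequence $0\le u_n\in\mathcal C$ with $u_n\wto u\in\mathcal C$ weakly and a.e., and put $z_n=u_n-u$. Then $\|z_n\|_2\le\rho+o(1)$ and $\|\n z_n\|_2\le R+o(1)$. As $q$ is weakly continuous, the Brezis--Lieb lemma and the choice of $R$ give
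\[
F(u_n)=F(u)+\tfrac12\|\n z_n\|_2^2-\tfrac1p\|z_n\|_p^p+o(1)\ge F(u)+o(1).
\]
So $u\ge0$ minimizes $F$ on $\mathcal C$. Since $F(u)<0$, we have $\|\n u\|_2<R$. Since $F(tu)\le t^2F(u)<F(u)$ for $t>1$, we must have $\|u\|_2=\rho$. Hence $u$ is a local minimizer of $F$ on $S_\rho$, and it solves $(P_\rho)$. \qed

\subsection{Mountain pass solution}

Write $\Lambda/3=a_2\rho^{-2/(1-\theta)}$, where $a_2=\frac13(\theta\Sigma/(2\ka))^{1/(1-\theta)}$, and choose
\[
\tilde L=\eps\min\big\{C_{2r}^{-2}\,a_2^{1-N/(2r)},\ C_s^{-1}a_2^{(1-N/s)/2}\big\}.
\]
By \eqref{mult}, the assumption of the theorem implies $(H_{\Lambda/3})$.

\medskip
\emph{The case $s<\infty$.}
Multiplication by $W$ is compact. The form $q$ is weakly continuous even if $r=\infty$, by Rellich's theorem and the bound $\int_{|x|>k}Vu^2\,dx\le k^{-1}\|Wu\|_2\|u\|_2$. So $d$ is weakly continuous too, and Proposition \ref{main} gives the result.

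\medskip
\emph{The case $s=\infty$.}
Now $V\le\|W\|_\infty/|x|$, so $q$ is still weakly continuous, but $d$ need not be. We therefore truncate the potential.

For large $k$, Proposition \ref{main} applies to $V_k=V\mathbf 1_{\{|x|<k\}}$. Numbers $h_0,h_1$ satisfying \eqref{ends} for $V$ do so for every $V_k\le V$, so the class $\Gamma$ is the same for all $k$. We obtain solutions $(u_k,\la_k)$ for the potentials $V_k$, with $\la_k>\Lambda$ and energies $m_k=m_{V_k,\rho}\in[c_0,m_\rho)$. On $S_\rho$ the energy with potential $V_k$ lies between $F$ and $F+\rho^2\|W\|_\infty/(2k)$. Hence
\[
m_k\to m_{V,\rho}\in[c_0,m_\rho),\qquad F(Z_{h_i})<c_0\quad(i=0,1).
\]

The derivation of \eqref{apr} applies to $u_k$, since $\la_k>\Lambda/3$. By \eqref{apr} and \eqref{neh}, the sequences $u_k$ and $\la_k$ are bounded and $\|u_k\|_p^p\ge2\ka c_0$. By \eqref{apr} and Lemma \ref{num}, $\frac34\|u_k\|_p^p<\Sigma\la_k^\theta$. Along a subsequence, $u_k$ converges weakly and
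\begin{equation}\label{one}
\la_k\to\la\ge\Lambda,\qquad \|u_k\|_p^p\to b,\qquad 0<b\le\tfrac43\Sigma\la^\theta .
\end{equation}

If the weak limit is nonzero, call it $u$ and set $y_k=0$, $\tilde V=V$. Otherwise we use Lions' lemma (\cite{Li}, \cite[Lemma 1.21]{Wi}): a bounded sequence in $H$ whose $L^2$-norms on unit balls tend to zero uniformly tends to zero in $L^p$. Since $b>0$, along a subsequence there are points $|y_k|\to\infty$ with $u_k(\cdot+y_k)\wto u\ne0$, and we set $\tilde V=0$. In both cases
\[
u\ge0,\qquad -\Delta u+\la u-\tilde Vu=u^{p-1},\qquad \ir V_ku_k^2\,dx\to\ir\tilde Vu^2\,dx .
\]
Let $z_k=u_k(\cdot+y_k)-u$. Subtracting the first identities in \eqref{neh} for $u_k$ and $u$, and using the Brezis--Lieb lemma, we find
\[
\lim_k\,[z_k]_\la^2=\lim_k\|z_k\|_p^p=b-\|u\|_p^p .
\]
By \eqref{sob}, this number is either $0$ or at least $\Sigma\la^\theta$. Also $\|u\|_p^p\ge(1-\eps)^\ka\Sigma\la^\theta\ge\frac34\Sigma\la^\theta$, by \eqref{neh} and \eqref{sob}. So \eqref{one} forces $z_k\to0$ in $H$. Therefore $u\in S_\rho$, and its energy for the potential $\tilde V$ is $m_{V,\rho}$.

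If $\tilde V=0$, then $X=\|u\|_p^p\ge\Sigma\la^\theta$, and \eqref{poh} with $d=0$ and Lemma \ref{num} give $m_{V,\rho}\ge m_\rho$, which is false. Hence $\tilde V=V$, and $u$ is a mountain pass solution of positive energy. \qed

\end{document}
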